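\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bk}{\bar\kappa}

\title{On the number of coloured triangulations in dimension four and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, up to exponential factors, there are $n^{n/8}$ coloured triangulations of orientable $4$-manifolds with $n$ simplices. This closes the gap between the bounds $n^{n/8}$ and $n^{n/3}$ of Chapuy and Perarnau. We also improve their upper bound in every higher dimension. The main step is a proof that coloured rational homology $3$-spheres number at most $2^{O(n)}n^{\lambda n}$, for some $\lambda<\frac1{16}$.

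It follows that a random coloured $4$-manifold has first Betti number at least $(1-o(1))n/8$. We also show that the exponent of the known lower bound is correct in all dimensions if and only if spheres of every dimension have $n^{o(n)}$ coloured triangulations.
\end{abstract}

\section{Introduction and main results}

In how many ways can $n$ simplices of dimension $d$ be glued into a manifold? For spheres of dimension $d\geq3$, it is a long-standing question whether the answer is exponential in $n$, see Durhuus and J\'onsson~\cite{DJ} and Gromov~\cite{Gromov}. Exponential bounds hold for special classes such as locally constructible spheres~\cite{DJ,BZ}, and we refer to~\cite{DP} for a recent account.

In tensor models of quantum gravity~\cite{Gurau} the triangulations are \emph{coloured}: the vertices receive $d+1$ colours, and each $d$-simplex has one vertex of each colour. Rivasseau~\cite{Riv} gave a nontrivial upper bound for coloured spheres. Chapuy and Perarnau~\cite{CP} then considered all coloured manifolds at once. They found the superexponential growth in dimension $3$, and gave bounds that leave a gap for each $d\geq4$. In this paper we close the gap for $d=4$ and narrow it for $d\geq5$.

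\subsection{Main results}

Manifolds are topological, compact and without boundary. Let $M_d(n)$ count the coloured triangulations of orientable $d$-manifolds with $n$ labelled $d$-simplices. Throughout, $d$ is fixed and $n$ is even. As in~\cite{CP}, we write $f\preceq g$ if $f(n)\leq L^ng(n)$ for some constant $L$ and all large $n$, and $f\asymp g$ if $f\preceq g\preceq f$. The main theorem of~\cite{CP} states that for $d\geq 3$,
\begin{equation}\label{eq:CP}
n^{\frac{n}{2d}}\preceq \frac1{n!}M_d(n)\preceq
\begin{cases}
n^{\frac n3}&\text{if }d=4,\\
n^{\left(\frac16+\frac3{20}(d-3)\right)n}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[Main result]\label{thm:main}
For every $d\geq4$,
\begin{equation}\label{eq:main}
\frac1{n!}M_d(n)\preceq n^{\left(\frac18+\frac7{80}(d-4)\right)n}.
\end{equation}
Moreover, for every sufficiently large $d$,
\begin{equation}\label{eq:large}
\frac1{n!}M_d(n)\preceq n^{\frac{d}{16}n}.
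\end{equation}
\end{thm}

For $d=4$, the bound~\eqref{eq:main} meets the lower bound in~\eqref{eq:CP}.

\begin{cor}\label{cor:four}
In dimension four, $\displaystyle\frac1{n!}M_4(n)\asymp n^{\frac n8}$.
\end{cor}

In terms of the exponent
\[
\alpha_d:=\limsup_{n\to\infty}\frac{\log(M_d(n)/n!)}{n\log n},
\]
we obtain $\alpha_4=\frac18$, which is smaller than $\alpha_3=\frac16$. The upper bound on $\alpha_5$ drops from $\frac7{15}$ to $\frac{17}{80}$.

\subsection{Further results, related work and comments}

The upper bounds of~\cite{CP} use the planarity of the links of codimension $3$, together with Euler's formula. Our gain comes from the three-dimensional links. These are homology spheres, which turn out to be much rarer than general $3$-manifolds.

\begin{thm}\label{thm:spheres}
There is $\lambda<\frac1{16}$ such that, up to isomorphism, the number of coloured triangulations with $n$ tetrahedra of $3$-manifolds with the rational homology of $S^3$ is $\preceq n^{\lambda n}$.
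\end{thm}

The exponent given by~\cite{CP} is $\frac16$, and $\frac1{16}$ is exactly what our proof of Corollary~\ref{cor:four} requires. The strict inequality has a consequence for random manifolds.

\begin{thm}\label{thm:proba}
For every $c>0$ there is $L$ such that the following holds for large $n$. With probability at least $1-e^{-cn}$, a uniformly random triangulation among those counted by $M_4(n)$ has at most $\frac{Ln}{\log n}$ vertices and has first Betti number at least $\frac n8-\frac{Ln}{\log n}$.
\end{thm}

One would like to know whether $\alpha_d=\frac1{2d}$ in all dimensions. We do not settle this for any $d\geq5$, nor do we settle the conjecture of~\cite{CP} that $\alpha_d\to0$. We do show that the two statements are equivalent to each other, and to a weak form of the question on spheres.

\begin{thm}\label{thm:equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] $\liminf_{d\to\infty}\alpha_d=0$;
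\item[(ii)] for every $d\geq3$, the sphere $S^d$ has at most $n^{o(n)}$ non-isomorphic coloured triangulations with $n$ simplices;
\item[(iii)] $\alpha_d=\frac1{2d}$ for every $d\geq3$.
\end{itemize}
\end{thm}

To prove Theorem~\ref{thm:spheres}, we cut the vertex links into bounded pieces and reveal the intersection graph of these pieces in a random order. An edge that closes a short cycle can be described cheaply, and any other edge costs a factor $n$. An argument in exterior algebra bounds the number of expensive edges by roughly $n\max_q q^2(1-q)^2=n/16$.

Several ingredients have precedents. Recovering a graph from few edges by closing short cycles is the idea behind Elek's combinatorial cost~\cite{Elek}, and is akin to local constructions~\cite{DJ}. Averages of Morse numbers over vertex orders were studied by Bagchi and Datta~\cite{BD}, and were related to Stanley--Reisner rings through Hochster's formula by Murai~\cite{Murai}, see also~\cite{CSS}. Lemma~\ref{lem:exterior} was suggested by this relation and by Stanley's coloured system of parameters~\cite{Stanley}, but its proof is elementary.

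\section{Colourful graphs and their residues}

\subsection{Definitions}

We use the framework of~\cite[Section~2]{CP}, where the facts in this paragraph and the next can be found. A \emph{$(d+1)$-colourful graph} $G$ is a $(d+1)$-regular bipartite multigraph on $[1..n]$, with white and black vertices and a proper edge-colouring by $[1..d+1]$. Take a coloured $d$-simplex for each vertex, and for each edge of colour $i$ glue the two facets that miss the colour $i$. The result is the coloured triangulation $X(G)$, and $M_d(n)$ counts the graphs for which $|X(G)|$ is a manifold.

For a set $I$ of colours, $G_I$ is the spanning subgraph formed by the edges with colours in $I$. Its components are called \emph{residues}, and they correspond to the cells of $X(G)$ whose colour set is the complement of $I$. We call $G$ \emph{admissible} if, for $1\leq|I|\leq d$ and each component $H$ of $G_I$, the space $|X(H)|$ has the rational homology of $S^{|I|-1}$. If $|X(G)|$ is a manifold, then $G$ is admissible. In an admissible graph with $d\geq3$, each residue with three colours is a plane graph whose faces are its bicoloured cycles.

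Let $\kappa_I$ be the number of components of $G_I$, and let $\bk_r$ be the average of $\kappa_I$ over $|I|=r$. We write $\hat a$ for the set of all colours except $a$. Euler's formula gives
\begin{equation}\label{eq:euler}
3\bk_2=\tfrac n2+2\bk_3 .
\end{equation}
Isomorphisms preserve edge colours. An isomorphism between connected colourful graphs is therefore determined by the image of one vertex.

We need two facts on planar multigraphs. First, the number of connected ones with $m$ edges is at most exponential in $m$, up to isomorphism~\cite{Tutte}. Second, for each $\epsilon>0$ there is $p$ such that any cubic planar multigraph of order $n$ can be split into components of order at most $p$ by deleting at most $\epsilon n$ edges~\cite{LT}. We call the latter the \emph{separator theorem}.

\subsection{Homology and residues}

Our first lemma expresses the nonnegativity of flag $h$-numbers, which goes back to Stanley~\cite{Stanley}. We include a proof because our complexes need not be simplicial.

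\begin{lemma}\label{lem:flag}
For every admissible $(d+1)$-colourful graph there is a random variable $s\in[0..d]$ such that
\[
\bk_r=\frac n2\;\E\,\frac{\binom sr+\binom{d-s}r}{\binom dr}\qquad\text{for }1\leq r\leq d.
\]
\end{lemma}

\begin{proof}
Let $H$ be a residue with colour set $D$, where $1\leq|D|\leq d$. For $S\subseteq D$, let $X_S(H)$ consist of the cells of $X(H)$ whose colours lie in $S$. We claim that its reduced rational homology vanishes below degree $|S|-1$. We use induction on $|D|$ and then downward induction on $|S|$, the cases $S=D$ and $S=\emptyset$ being clear. Take $c\in D\setminus S$. The chain complex of the pair $(X_{S\cup c}(H),X_S(H))$ is the sum, over the components $H'$ of $H_{D\setminus c}$, of the augmented chain complexes of $X_S(H')$ shifted by one. So the pair has no homology below degree $|S|$, and its exact sequence proves the claim.

Now let $|D|=d$. Taking Euler characteristics and summing over the components of $G_D$, we get
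\[
h_S:=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\kappa_{D\setminus T}\geq0 .
\]
By inversion, $\kappa_I=\sum_{S\cap I=\emptyset}h_S$ for $I\subseteq D$, and in particular $\sum_Sh_S=n$. If $I\neq\emptyset$, then inclusion--exclusion and the Euler--Poincar\'e formula for $X(G_I)$ also give
\[
\sum_{S\supseteq I}h_S=\sum_{J\subseteq I}(-1)^{|J|}\kappa_J=\kappa_I .
\]
It remains to choose $D$ uniformly, then $S\subseteq D$ with probability $h_S/n$, and to set $s=|S|$.
\end{proof}

\begin{definition}
A $4$-colourful graph $G$ is \emph{spherical} if it is admissible and $|X(G)|$ has the rational homology of $S^3$. It is \emph{contracted} if the four graphs $G_{\hat a}$ are connected.
\end{definition}

A function on the vertices of $G$ is \emph{$I$-invariant} if it is constant on each component of $G_I$. In a \emph{signed sum}, white vertices count positively and black vertices negatively. The next lemma is a form of the fact that a Heegaard diagram presents the first homology group.

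\begin{lemma}\label{lem:heegaard}
Let $G$ be spherical and contracted, with colours $a,b,c,d$. If a function $f\colon[1..n]\to\mathbb Q$ is $cd$-invariant and has signed sum zero on each $ab$-cycle, then $f$ is constant.
\end{lemma}

\begin{proof}
Orient the edges from white to black and give each $c$-edge the value of $f$ at its ends. By the hypothesis on signed sums, these values extend to a circulation in the plane graph $G_{abc}$. This circulation is a linear combination of face boundaries. Reading it on the $c$-edges, we get $f=f_{ad}+f_{db}$, where $f_{ad}$ is $bc$-invariant and $f_{db}$ is $ac$-invariant. Likewise $G_{abd}$ gives $f=f_{ac}+f_{cb}$, where $f_{ac}$ is $bd$-invariant and $f_{cb}$ is $ad$-invariant. The function
\[
f_{cd}:=f_{ad}-f_{ac}=f_{cb}-f_{db}
\]
is then $ab$-invariant. Put $f_{ab}:=f$. Each $f_{ij}$ assigns a value to the edges of $X(G)$ that go from colour $i$ to colour $j$, and the four identities above say that these values form a cocycle. This cocycle is a coboundary. As $X(G)$ has one vertex of each colour, $f_{ab}$ is constant.
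\end{proof}

\section{Generating a graph by short cycles}\label{sec:generate}

\subsection{Definitions and statement}

A set of edges \emph{$\ell$-generates} a simple graph $Y$ if we can obtain $Y$ from it by repeatedly adding an edge of $Y$ whose ends are at distance less than $\ell$ in the current graph.

\begin{lemma}\label{lem:encode}
Fix $\Delta,\ell\geq2$, a set of $N$ vertices and a set $E_0$ of edges on it. The number of graphs of maximum degree at most $\Delta$ that are $\ell$-generated by $E_0$ and at most $m$ other edges is at most $L^NN^m$, where $L=L(\Delta,\ell)$.
\end{lemma}

\begin{proof}
The other edges can be chosen in at most $\sum_{i\leq m}N^{2i}/i!\leq e^NN^m$ ways. Next, repeatedly take the first unexamined pair of vertices at distance less than $\ell$, record whether it is an edge, and add it if so. This recovers the graph from at most $N\Delta^\ell$ bits.
\end{proof}

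\begin{definition}
A \emph{$K$-partite system} is a finite simple graph $Y$ with edge set $E$ and vertex set $V_0\sqcup V$, where $V=V_1\sqcup\dots\sqcup V_K$ and the classes $V_1,\dots,V_K$ are independent sets, together with:
\begin{itemize}
\item a set of \emph{fixed} edges, consisting of all edges inside $V_0$ and, for each $v\in V$, at most one edge from $v$ to $V_0$;
\item a set of cycles of length $3$ or $4$, called \emph{faces}, each having at most one vertex in each of $V_1,\dots,V_K$.
\end{itemize}
\end{definition}

The set $V_0$ is needed only for~\eqref{eq:large}. For all other results one may take $K=4$ and $V_0=\emptyset$.

For $A\subseteq V$, let $Y[A]$ be the graph induced on $V_0\cup A$. A \emph{cochain on $A$} is an antisymmetric $\mathbb Q$-valued function on the oriented edges of $Y[A]$ that vanishes on the fixed edges. Let $Z(A)$ be the space of cochains on $A$ that sum to zero around each face contained in $Y[A]$. For $C\subseteq[1..K]$ and $1\leq j\leq K$, put
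\[
V_C=\bigcup_{a\in C}V_a,\qquad z_C=\dim Z(V_C),\qquad \mu_j=\Big(\frac jK\Big)^j\Big(1-\frac jK\Big)^{K-j},
\]
with $\mu_K=1$. An edge between $V_a$ and $V_b$ is \emph{light} if it lies in at most $24$ faces and on a cycle of length at most $24$ inside $V_a\cup V_b$. Finally, let $c_0=2\cdot24^{-2}\cdot4^{-24}$.

\begin{prop}\label{prop:generate}
For all $K$, $\Delta\geq2$ and $\epsilon>0$ there is $\ell$ such that every $K$-partite system of maximum degree at most $\Delta$ has the following properties.
\begin{itemize}
\item[(a)] It is $\ell$-generated by its fixed edges and at most $\epsilon|E|+\sum_{C\neq\emptyset}\mu_{|C|}z_C$ other edges.
\item[(b)] Suppose that $K=4$, $V_0=\emptyset$, all faces are triangles, and $m$ edges are light. Then it is $\ell$-generated by at most
\[
\Big(\frac1{16}+\epsilon\Big)|E|+2\sum_{|C|\geq3}z_C-c_0m\quad\text{edges.}
\]
\end{itemize}
\end{prop}

\subsection{Main lemma}

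Let $0<q<1$, and let $A_q$ contain each vertex of $V$ independently with probability $q$. The following lemma shows that any family of cocycles keeps a definite share of its dimension when a class is deleted.

\begin{lemma}\label{lem:exterior}
Choose an arbitrary subspace $U(A)\subseteq Z(A)$ for each $A\subseteq V$. Let $R_a(A)$ be the span of the restrictions to $A\setminus V_a$ of $U(A)$ and of all the spaces $U(A\setminus v)$ with $v\in V_a$. Then there are polynomials $\psi_C(q)$, for $C\subseteq[1..K]$, such that
\begin{gather}
0\leq\psi_C(q)\leq q^{|C|}(1-q)^{K-|C|}z_C,\qquad \sum_C\psi_C(q)=\E\dim U(A_q),\label{eq:psi1}\\
\sum_{C\not\ni a}\psi_C(q)\leq(1-q)\,\E\dim R_a(A_q)\qquad\text{for each }a\in[1..K].\label{eq:psi2}
\end{gather}
\end{lemma}

\begin{proof}
Let $N=|V|$. Add a new isolated vertex $o_a$ to each class $V_a$, and let $U(A)$ ignore the new vertices of $A$. This changes neither expectation. Grade the space $\cU=\bigoplus_AU(A)$ by $|A|$, and define the \emph{mass} of a graded subquotient $W$ of $\cU$ as
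\[
\sum_jq^j(1-q)^{N+K-j}\dim W_j .
\]
Mass is additive along filtrations, and $\cU$ has mass $\E\dim U(A_q)$.

\smallskip
{\it Step 1: passing to an exterior algebra.}
Let $\Lambda$ be the exterior algebra over $\mathbb Q$ with a generator $\xi_v$ for each of the $N+K$ vertices in the classes. Let $\xi_A$ be the product of the generators indexed by $A$, in a fixed order, and let $\iota_v$ be the derivative with respect to $\xi_v$. Put
\[
\theta_a=\sum_{v\in V_a}\xi_v ,
\]
where the sum includes $o_a$. The $\theta_a$ and the $N$ old generators form a second system of generators. Thus $\Lambda=\bigoplus_S\theta_S\Lambda_0$, where $\theta_S=\prod_{a\in S}\theta_a$ in increasing order, and $\Lambda_0$ is generated by the old generators. Let $\partial_a$ be the derivative with respect to $\theta_a$ in this second system. By the chain rule,
\begin{equation}\label{eq:chain}
\text{for $v\in V_a$, the operator $\iota_v-\partial_a$ preserves the degree in the $\theta$'s.}
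\end{equation}
If a set $\sigma$ has at most one vertex in each class, let $\iota_\sigma$ be the product of the $\iota_v$ for $v\in\sigma$, ordered by class. Let $\partial_\sigma$ be the corresponding product of the $\partial_a$. For an edge or a face $F$, let $\sigma(F)$ be the set of its vertices outside $V_0$.

Orient each non-fixed edge $e$. For $\omega=(\omega_A)\in\cU$, set
\[
f_e=\sum_{A\supseteq\sigma(e)}\omega_A(e)\,\xi_A,\qquad g_e=\iota_{\sigma(e)}f_e .
\]
The family $(g_e)$ determines $\omega$. Write the equation of a face $F$ as $\sum_e\varepsilon_{F,e}\,\omega_A(e)=0$. It holds for every $A\supseteq\sigma(F)$, so $\iota_{\sigma(F)}\sum_e\varepsilon_{F,e}f_e=0$. We therefore have
\begin{equation}\label{eq:g}
\iota_vg_e=0\quad\text{for }v\in\sigma(e),\qquad\qquad
\sum_{e\in F}\pm\varepsilon_{F,e}\,\iota_{\sigma(F)\setminus\sigma(e)}\,g_e=0 .
\end{equation}
The sign is that of the identity $\iota_{\sigma(F)}=\pm\iota_{\sigma(F)\setminus\sigma(e)}\iota_{\sigma(e)}$, and the same sign appears when $\iota$ is replaced by $\partial$.

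\smallskip
{\it Step 2: leading terms are cocycles on unions of classes.}
Say that the component of $g_e$ in $\theta_S\Lambda_0$ has \emph{level} $|S|+|\sigma(e)|$. Let $\cU^k$ consist of those $\omega$ for which no $g_e$ has a nonzero component of level less than $k$. These are graded subspaces that decrease from $\cU$ to $0$.

Take $\omega\in\cU^k$, and let $\bar g_e$ be the part of $g_e$ of level $k$. By~\eqref{eq:chain}, the parts of lowest $\theta$-degree in~\eqref{eq:g} are the same equations with $\partial$ and $\bar g_e$ in place of $\iota$ and $g_e$. The first equation says that $\bar g_e$ does not involve $\theta_a$ if $e$ meets $V_a$. So there is a unique expression
\[
\bar g_e=\sum_{|C|=k,\ \sigma(e)\subseteq V_C}(\partial_{\sigma(e)}\theta_C)\,\zeta_C(e),\qquad \zeta_C(e)\in\Lambda_0 .
\]
The second equation becomes
\[
\sum_{|C|=k,\ \sigma(F)\subseteq V_C}(\partial_{\sigma(F)}\theta_C)\sum_{e\in F}\varepsilon_{F,e}\,\zeta_C(e)=0 .
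\]
The monomials $\partial_{\sigma(F)}\theta_C$ that occur here are distinct, so each inner sum vanishes. In other words, $\zeta_C\in Z(V_C)\otimes\Lambda_0$. We have obtained an injection
\[
\cU^k/\cU^{k+1}\longrightarrow\bigoplus_{|C|=k}Z(V_C)\otimes\Lambda_0 .
\]
Refine the filtration by imposing the conditions $\zeta_C=0$ one at a time. This gives a graded subquotient $W^C$ for each $C$, and we let $\psi_C(q)$ be its mass. The part of $W^C$ of degree $j$ embeds in $Z(V_C)\otimes(\Lambda_0)_{j-|C|}$, which has dimension $z_C\binom N{j-|C|}$. Summing over $j$ proves~\eqref{eq:psi1}.

\smallskip
{\it Step 3: deleting a class.}
Consider the linear map $\pi\colon\omega\mapsto(\theta_af_e)_e$, where $e$ runs over the non-fixed edges that avoid $V_a$. For such an edge, $\iota_{\sigma(e)}$ commutes with multiplication by $\theta_a$ up to sign. If $\pi(\omega)=0$, we thus get $\theta_ag_e=0$, so that every term of $g_e$ contains $\theta_a$. If in addition $\omega\in\cU^k$, this forces $\zeta_C=0$ for all $C\not\ni a$ of size $k$. Hence $\ker\pi$ contributes nothing to $W^C$ when $a\notin C$, and $\cU/\ker\pi$ has mass at least $\sum_{C\not\ni a}\psi_C(q)$.

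On the other hand, $\theta_af=\theta_a\,\iota_{o_a}(\theta_af)$ for every $f\in\Lambda$. So $\pi(\omega)$ is determined by the coefficients of the monomials $\xi_{A\cup o_a}$, where $o_a\notin A$. As a function of $e$, such a coefficient vanishes outside $Y[A\setminus V_a]$, and on that graph it equals
\[
\sum_{v\in(A\cup o_a)\cap V_a}\pm\,\omega_{(A\cup o_a)\setminus v}(e),
\]
with signs that do not depend on $e$. This is an element of $R_a(A)$, and it depends only on the part of $\omega$ of degree $|A|$. The mass of $\cU/\ker\pi$ is therefore at most
\[
\sum_{A\not\ni o_a}q^{|A|}(1-q)^{N+K-|A|}\dim R_a(A)=(1-q)\,\E\dim R_a(A_q).
\]
This proves~\eqref{eq:psi2}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generate}}

For $\ell\geq24$, let $U_\ell(A)\subseteq Z(A)$ be the space of cochains that sum to zero around every cycle of $Y[A]$ of length at most $\ell$. For $v\in A$, call two neighbours of $v$ in $Y[A]$ \emph{close} if their distance in $Y[A\setminus v]$ is at most $\ell-2$. The transitive closure of this relation splits the neighbours into \emph{groups}. Let $b_\ell(v,A)$ count the groups that are not joined to $v$ by a fixed edge. Put
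\[
u_\ell(q)=\E\dim U_\ell(A_q),\qquad B_\ell(q)=\E\sum_{v\in A_q}b_\ell(v,A_q).
\]

Start from $V_0$ and insert the vertices of $V$ at independent uniform times in $[0,1]$. When $v$ arrives, select one edge from $v$ to each group counted by $b_\ell$. The selected and fixed edges $\ell$-generate $Y$, and the expected number of selected edges is
\begin{equation}\label{eq:seeds}
\int_0^1B_\ell(q)\,\frac{dq}q .
\end{equation}
We bound this integral by means of two observations.

First, take a group counted by $b_\ell(v,A)$. The cochain equal to $1$ on the edges from $v$ to this group, and to $0$ on all other edges, lies in $U_\ell(A)$. Indeed, a cycle of length at most $\ell$ through $v$ enters and leaves $v$ in the same group. For $v\in A\cap V_a$, these cochains have disjoint supports and restrict to zero on $A\setminus V_a$. Hence
\begin{equation}\label{eq:births}
\sum_{v\in A\cap V_a}b_\ell(v,A)\leq\dim U_\ell(A)-\dim\big(U_\ell(A)|_{A\setminus V_a}\big).
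\end{equation}

Second, every $\omega\in U_{\Delta\ell}(A\setminus v)$ extends to an element of $U_\ell(A)$. To see this, form a multigraph on the neighbours of $v$, with an edge for each path of length at most $\ell-2$ in $Y[A\setminus v]$ between two of them. Weight this edge by the sum of $\omega$ along the path. A cycle of the multigraph gives a closed walk of length at most $\Delta\ell$, so it has weight zero. The weights are therefore the differences of a potential $\phi$. If there is a fixed edge at $v$, we take $\phi=0$ at its other end. Setting $\omega(vw)=\phi(w)$ gives the extension.

Now apply Lemma~\ref{lem:exterior} to $U=U_{\Delta\ell}$. By the second observation, $R_a(A)\subseteq U_\ell(A)|_{A\setminus V_a}$. Summing~\eqref{eq:births} over $a$ and taking expectations, we get
\begin{equation}\label{eq:B}
B_\ell\leq Ku_\ell-\sum_C\frac{K-|C|}{1-q}\,\psi_C
=K(u_\ell-u_{\Delta\ell})+\sum_C\frac{|C|-Kq}{1-q}\,\psi_C .
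\end{equation}
The integrals $\int_0^1u_\ell\,dq/q$ are nonincreasing in $\ell$, and they lie in $[0,|E|]$ because $u_\ell\leq q|E|$. So for some $\ell=24\Delta^i$ with $0\leq i\leq K/\epsilon$, the term $K(u_\ell-u_{\Delta\ell})$ contributes at most $\epsilon|E|$ to~\eqref{eq:seeds}. We fix this $\ell$. It depends on $Y$, but it is bounded in terms of $K,\Delta,\epsilon$, which is all we need.

For (a), note that $z_\emptyset=0$. By~\eqref{eq:psi1}, a set $C$ of size $j\geq1$ contributes at most
\[
z_C\int_0^{j/K}(j-Kq)\,q^{j-1}(1-q)^{K-j-1}\,dq=\mu_jz_C .
\]

For (b), put $z_*=\sum_{|C|\geq3}z_C$. Here $z_C=0$ for $|C|\leq1$, and $\sum_{|C|=2}z_C=|E|$. So~\eqref{eq:psi1}, applied to $U=Z$, gives
\[
\E\dim Z(A_q)\leq q^2(1-q)^2|E|+q^3z_* .
\]
For each light edge, choose a cycle as in the definition. Let $T(A)$ be the set of light edges whose chosen cycle lies in $A$ while none of their faces does. The third vertices of these faces are not on the cycle, since they lie in other classes. Hence $\E|T(A_q)|\geq mq^{24}(1-q)^{24}$.

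Every cochain supported on $T(A)$ lies in $Z(A)$. Summation around the chosen cycles defines linear forms on these cochains. Each form involves at most $24$ variables and each variable occurs in some form, so the forms have rank at least $|T(A)|/24$. They all vanish on $U_{\Delta\ell}(A)$, which thus has codimension at least $|T(A)|/24$ in $Z(A)$. It follows that
\[
\sum_{|C|=2}\psi_C\leq u_{\Delta\ell}\leq q^2(1-q)^2|E|+q^3z_*-\frac m{24}\,q^{24}(1-q)^{24}.
\]
In~\eqref{eq:B}, the sets with $|C|\geq3$ contribute at most $4q^3z_*$. The coefficient of the sets with $|C|=2$ is at most $2$, and it is negative for $q>\frac12$. So~\eqref{eq:seeds} is at most
\[
\epsilon|E|+\int_0^16q^2z_*\,dq+\int_0^{1/2}(2-4q)\Big(q(1-q)|E|-\frac m{24}\,q^{23}(1-q)^{23}\Big)dq ,
\]
which equals $\epsilon|E|+2z_*+|E|/16-c_0m$. \qed

\section{Upper bounds}

\subsection{Homology 3-spheres and proof of Theorem~\ref{thm:spheres}}

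From now on, $\lambda=\frac1{16}-\frac{c_0}8$. In this subsection, $a,b,c,d$ denote the four colours in some order.

\begin{lemma}\label{lem:contracted}
The number of isomorphism classes of contracted spherical graphs of order $n$ is $\preceq n^{\lambda n}$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. All constants implied by $O(\cdot)$ in this proof are absolute. Let $G$ be contracted and spherical. By the separator theorem there is a set $B$ of at most $\epsilon n$ edges such that all components of the four graphs $G_{\hat a}-B$ have order at most $p=p(\epsilon)$. Call these components \emph{pieces}. Let $V_a$ be the set of pieces of $G_{\hat a}-B$, and let $P_a(x)\in V_a$ be the piece that contains the vertex $x$.

Define a $4$-partite system $Y$ with $V_0=\emptyset$ and classes $V_a$. Its edges are the pairs $P_a(x)P_b(x)$, and its faces are the triangles $P_a(x)P_b(x)P_c(x)$, for $x\in[1..n]$. It has at most $4n$ vertices and maximum degree at most $3p$. We estimate the three quantities in Proposition~\ref{prop:generate}(b).

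\smallskip
{\it Step 1: edges.}
By~\eqref{eq:euler}, $G$ has $n+4$ bicoloured cycles. Deleting $B$ splits them into $N\leq n+4+3|B|$ paths and cycles, which we call \emph{segments}. All vertices $x$ of a $cd$-segment give the same edge $P_a(x)P_b(x)$. This defines a map from the segments onto $E$. Write $|E|=N-D$. At most $2D$ segments share their image with another segment.

\smallskip
{\it Step 2: cocycles.}
Let $|C|\geq3$ and $\omega\in Z(V_C)$. For $a,b\in C$, put $f_{ab}(x)=\omega(P_a(x)P_b(x))$. Impose that all these functions vanish at the ends of the edges of $B$, which amounts to at most $12|B|$ linear conditions. Then $f_{ab}$ is $cd$-invariant. Taking $c\in C\setminus\{a,b\}$, we have $f_{ab}=f_{ac}+f_{cb}$, where $f_{ac}$ is $b$-invariant and $f_{cb}$ is $a$-invariant. So $f_{ab}$ has signed sum zero on each $ab$-cycle, and it is constant by Lemma~\ref{lem:heegaard}. Thus $z_C\leq12|B|+6$.

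\smallskip
{\it Step 3: light edges.}
Consider the matrix indexed by the $cd$-cycles $\tau$ and the $ab$-cycles $\tau'$, whose entries are the signed numbers of common vertices. By Lemma~\ref{lem:heegaard}, applied on both sides, its rank is at least $\max(\kappa_{ab},\kappa_{cd})-1$. A nonzero term of a nonzero minor gives that many pairs $(\tau,\tau')$ with nonzero entry, no cycle being used twice. Over the three ways to split the colours in two pairs, we get at least $(n+4)/2-3=n/2-1$ such pairs.

Call a bicoloured cycle \emph{good} if it has length at most $24$, avoids $B$, and shares its image with no other segment. The bicoloured cycles have total length $6n$, so at most $n/4+3|B|+2D$ of them are not good.

Suppose that both cycles of a pair $(\tau,\tau')$ are good, and let $e$ be the image of $\tau$. We claim that $e$ is light. The faces containing $e$ all come from vertices of $\tau$. Each such vertex gives two of them, and consecutive vertices give a common one, so there are at most $24$. Next, as $x$ runs along $\tau'$, the edges $P_a(x)P_b(x)$ form a closed walk of length at most $24$ in $V_a\cup V_b$. The direction in which an edge is traversed is given by the sign of $x$. The net number of traversals of $e$ is thus the matrix entry of $(\tau,\tau')$, up to sign. As it is nonzero, $e$ is not a bridge of the subgraph traced by the walk. This proves the claim, and so the number of light edges satisfies
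\[
m\geq n/4-1-3|B|-2D .
\]

{\it Step 4: encoding.}
Since $2c_0\leq\frac1{16}$, Proposition~\ref{prop:generate}(b) shows that $Y$ is $\ell$-generated, with $\ell=\ell(\epsilon)$, by at most
\[
\frac{n-D}{16}-c_0\Big(\frac n4-2D\Big)+O(\epsilon n+1)\leq\Big(\frac1{16}-\frac{c_0}4\Big)n+O(\epsilon n+1)
\]
edges. We number the pieces and encode $Y$ by Lemma~\ref{lem:encode}. To recover $G$ up to isomorphism, we record the classes and orders of the pieces, and we name each vertex $x$ by $P_1(x)$ and an index in $[1..p]$. The ends $x,y$ of an edge outside $B$ lie in a common piece, so $P_1(x)$ and $P_1(y)$ are at distance at most $2$ in $Y$. Given $x$, this leaves a bounded number of choices for $y$. The edges of $B$ can be listed in $\preceq n^{2\epsilon n}$ ways. In total there are $\preceq n^{(1/16-c_0/4+O(\epsilon))n}$ possibilities, and the lemma follows for $\epsilon$ small enough.
\end{proof}

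For a $4$-colourful graph $G$ of order $n$ with $\kappa$ components, set
\[
\gamma(G)=n-2\sum_a\kappa_{\hat a}+6\kappa .
\]
This quantity is additive over components and is at most $n$. Theorem~\ref{thm:spheres} is therefore a consequence of the next lemma.

\begin{lemma}\label{lem:spherical}
Spherical graphs satisfy $\gamma(G)\geq0$. There is $L$ such that, for all $n$ and $\gamma$, at most $L^nn^{\lambda\gamma}$ isomorphism classes of spherical graphs have order $n$ and $\gamma(G)=\gamma$.
\end{lemma}

\begin{proof}
An $a$-edge $xy$ joining two components of $G_{\hat a}$ is called a \emph{$1$-dipole}. To cancel it, delete $x$ and $y$ and, for each other colour, join their two neighbours of that colour. It is classical that this does not change the manifold $|X(G)|$, see~\cite{FG}. For any two colours other than $a$, the cycles through $x$ and $y$ are merged. Hence $\kappa_{\hat a}$ drops by one, and $\kappa_{\hat b}$ is unchanged for $b\neq a$.

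Choose a set $T$ of $a$-edges that forms a spanning tree on the components of $G_{\hat a}$. Cancel these edges one after another, to obtain a spherical graph $G'$ with $G'_{\hat a}$ connected. The edge-coloured graph $G_{\hat a}\cup T$ is connected and planar, so it has exponentially many possible isomorphism classes. Performing the cancellations in it produces a copy of $G'_{\hat a}$. An isomorphism between this copy and $G'_{\hat a}$ can be chosen in at most $n$ ways, and it determines the $a$-edges of $G$ outside $T$. So each isomorphism class of $G'$ arises from at most exponentially many classes of $G$.

Doing this for the four colours in turn, we make $\sum_a\kappa_{\hat a}-4$ cancellations and reach a contracted spherical graph of order $\gamma(G)+2$. We conclude by Lemma~\ref{lem:contracted}.
\end{proof}

\subsection{Gluing residues and proof of the bound~\eqref{eq:main}}

The next lemma turns a count of residues into a count of the ways to add a colour. It plays the role of the planar extension lemma in~\cite[Section~3]{CP}.

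\begin{lemma}\label{lem:glue}
Let $\mathcal A$ be a set of isomorphism classes of connected colourful graphs with colour set $I$, each having an integer weight between $0$ and its order. Suppose that at most $L^mm^{\rho w}$ of them have order $m$ and weight $w$, where $\rho\geq0$. Consider the graphs on $[1..n]$ that have $\kappa$ components, all in $\mathcal A$, of total weight $w$.
\begin{itemize}
\item[(a)] Their number is $\preceq n!\,n^{\rho w-\kappa}$.
\item[(b)] For $J\subset I$, the number of those with a prescribed subgraph $G_J$ is $\preceq n^{\rho w-\kappa+\kappa_J}$.
\end{itemize}
The implied constants depend only on $L$.
\end{lemma}

\begin{proof}
An ordered list of $\kappa$ classes with total order $n$ and total weight $w$ can be chosen in at most $2^n4^nL^nn^{\rho w}$ ways, and labelled in at most $n!$ ways. Each graph is obtained at least $\kappa!\geq e^{-n}n^\kappa$ times. This proves (a).

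The prescribed graph $G_J$ has at most $2^n\kappa_J!\leq 2^nn^{\kappa_J}$ automorphisms, since the product of the orders of its components is at most $2^n$. It thus has at least $n!\,2^{-n}n^{-\kappa_J}$ distinct relabellings. They all have the same number of extensions, so (b) follows from (a).
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main}]
We bound the number of admissible graphs. The vector of all the numbers $\kappa_I$ takes polynomially many values, so we may prescribe it.

Choose a set $J$ of three colours. As $G_J$ is planar, Lemma~\ref{lem:glue}(a) with $\rho=0$ leaves $\preceq n!\,n^{-\kappa_J}$ choices for it. For each of the $d-2$ colours $k\notin J$, the components of $G_{J\cup k}$ are spherical, because $d\geq4$. By Lemmas~\ref{lem:spherical} and~\ref{lem:glue}(b), the number of graphs is $\preceq n!\,n^{\Phi_J}$, where
\[
\Phi_J=-\kappa_J+\sum_{k\notin J}\big(\lambda\gamma(G_{J\cup k})-\kappa_{J\cup k}+\kappa_J\big).
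\]
We take $J$ such that $\Phi_J$ is at most its average, which is
\begin{equation}\label{eq:Phi}
\Phi=(d-3)\bk_3+(d-2)(\lambda\bar\gamma-\bk_4),\qquad\text{where }\ \bar\gamma=n-8\bk_3+6\bk_4\geq0 .
\end{equation}

If $d=4$, eliminating $\bk_3$ gives
\begin{equation}\label{eq:four}
\Phi=\frac n8-\Big(\frac18-2\lambda\Big)\bar\gamma-\frac54\,\bk_4\leq\frac n8 ,
\end{equation}
as required.

Let now $d\geq5$. Take $s$ from Lemma~\ref{lem:flag} and put $u=s(d-s)$. Expanding the binomial coefficients, we find
\[
\bk_3=\frac n2\,\E\Big[1-\frac{3u}{d(d-1)}\Big],\qquad
\bk_4=\frac n2\,\E\Big[1-\frac{4u}{d(d-1)}+\frac{2u(u-d+1)}{d(d-1)(d-2)(d-3)}\Big].
\]
Replacing $\lambda$ by $\frac1{16}$ in~\eqref{eq:Phi}, we obtain $\Phi\leq\frac n2\,\E\,\Gamma(u)$, where
\[
\Gamma(u)=-1+\frac u{d(d-1)}\Big(d+1-\frac{5(u-d+1)}{4(d-3)}\Big).
\]
The derivative of $\Gamma$ has the sign of $4d^2-3d-17-10u$, which is positive for $u\leq d^2/4$. For $d=5$ we have $u\leq6$ and $\Gamma(6)=\frac{17}{40}$. For $d\geq6$ we have
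\[
\Gamma(u)\leq\Gamma\Big(\frac{d^2}4\Big)=\frac{7d-18}{40}-\frac{(d-4)(d-6)(d+22)}{320(d-1)(d-3)}\leq\frac{7d-18}{40}.
\]
In both cases $\Phi\leq\frac{7d-18}{80}\,n=\big(\frac18+\frac7{80}(d-4)\big)n$.
\end{proof}

\subsection{Large dimension and proof of the bound~\eqref{eq:large}}

When many colours are available, we compare each new colour with many old ones at once.

\begin{lemma}\label{lem:onecolour}
Fix $\epsilon>0$ and $K$ with $2K+1\leq d$. Let $k$ be a colour, let $J_1,\dots,J_K$ be disjoint pairs of other colours, and put $J_C=\bigcup_{a\in C}J_a$. Consider the admissible graphs for which all the numbers $\kappa_I$, and all the edges with colours in $J=J_1\cup\dots\cup J_K$, are prescribed. The number of possibilities for their set of $k$-edges is $\preceq n^{\Psi}$, where
\[
\Psi=\epsilon n+\sum_{\emptyset\neq C\subseteq[1..K]}\mu_{|C|}\,(\kappa_{J_C}-\kappa_{J_C\cup k}).
\]
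\end{lemma}

\begin{proof}
Let $\delta>0$ be small. Choose a set $B$ of at most $\delta n$ edges such that the components of the graphs $G_{J_a\cup k}-B$ have bounded order. Let $V_a$ be the set of components of $G_{J_a\cup k}-B$, again called pieces, and let $P_a(x)$ be the one containing $x$.

We build a $K$-partite system of bounded degree. On $V_0=[1..n]$ we put the simple graph underlying $G_J$. Each piece is joined to all of its elements, and the edge to its least element is fixed. Each edge $xy\notin B$ with colour in $J_a$ gives the face $P_a(x)\,x\,y$. Each $k$-edge $xy\notin B$ gives the faces $P_a(x)\,x\,P_b(x)\,y$ for $a\neq b$.

Let $C\neq\emptyset$ and $\omega\in Z(V_C)$, and put $\phi_a(x)=\omega(P_a(x)\,x)$ for $a\in C$. Impose that these functions vanish at the ends of the edges of $B$, which amounts to at most $2K|B|$ conditions. Then $\phi_a$ is $J_a$-invariant, and on each $k$-edge $xy$ the difference $\eta(xy)=\phi_a(y)-\phi_a(x)$ does not depend on $a$. The function $\eta$ determines $\omega$, since $\phi_a$ vanishes at one element of each piece.

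Extend $\eta$ by zero to the other edges of $H=G_{J_C\cup k}$. It then sums to zero around every bicoloured cycle. Equivalently, it is a cycle of codimension one in the oriented complex $X(H)$, whose components are rational homology spheres of dimension at least $2$. So it is a boundary, which means that $\eta$ is the gradient of a function on $[1..n]$. This function is $J_C$-invariant, and we conclude that
\[
z_C\leq\kappa_{J_C}-\kappa_{J_C\cup k}+2K|B| .
\]

Name each piece by its class and its least element. The vertices and the fixed edges of the system can then be chosen in at most $2^{Kn}$ ways. Proposition~\ref{prop:generate}(a), with a sufficiently small error parameter, and Lemma~\ref{lem:encode} bound the number of choices for its other edges. Given these, each $k$-edge outside $B$ lies in a known piece of bounded order, and those in $B$ can be listed in $\preceq n^{2\delta n}$ ways. The lemma follows for $\delta$ small enough.
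\end{proof}

\begin{proof}[Proof of~\eqref{eq:large}]
Prescribe the numbers $\kappa_I$ and order the colours. There are $\preceq n^{Kn}$ choices for the edges of the first $2K$ colours. We add each later colour by Lemma~\ref{lem:onecolour}, using the $2K$ colours that precede it. Averaging over the orders, we find one for which the total exponent of $n$ is at most
\begin{equation}\label{eq:total}
Kn+d\Big(\epsilon n+\sum_{j=1}^K\binom Kj\mu_j\,(\bk_{2j}-\bk_{2j+1})\Big).
\end{equation}
By Lemma~\ref{lem:flag}, with $x=s/d$,
\[
\bk_{2j}-\bk_{2j+1}=\frac n2\,\E\,w_j(x)+O_K\Big(\frac nd\Big),\qquad w_j(x)=x(1-x)^{2j}+(1-x)x^{2j}\leq\frac1j .
\]
Stirling's formula gives $\binom Kj\mu_j\leq\sqrt{K/(2\pi j(K-j))}$ for $j<K$. In the sum below, the terms with $j>\sqrt K$ therefore contribute $o(1)$ as $K\to\infty$, uniformly in $x$. For the other terms we use $\binom{2j}j4^{-j}\geq1/(2\sqrt j)$, and get
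\[
\sum_{j=1}^K\binom Kj\mu_jw_j(x)\leq o(1)+\sqrt{\frac2\pi}\sum_{j\geq1}\binom{2j}j\frac{w_j(x)}{4^j}
=o(1)+\sqrt{\frac2\pi}\Big(\sqrt{\frac x{2-x}}+\sqrt{\frac{1-x}{1+x}}-1\Big).
\]
If $t$ is the product of the last two square roots, then the square of their sum is $1+2t-3t^2\leq\frac43$. Finally,
\[
\frac12\sqrt{\frac2\pi}\Big(\frac2{\sqrt3}-1\Big)<0.062<\frac1{16}.
\]
So~\eqref{eq:total} is at most $dn/16$ if we take $\epsilon$ small, $K$ large, and then $d$ large. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{thm:proba}]
In~\eqref{eq:four}, the coefficient $\frac18-2\lambda=\frac{c_0}4$ is positive. The number of admissible graphs with $\bar\gamma+\bk_4>tn/\log n$ is thus at most $L_0^ne^{-c_0tn/4}\,n!\,n^{n/8}$, where $L_0$ does not depend on $t$. By the lower bound in~\eqref{eq:CP}, this is at most $e^{-cn}M_4(n)$ when $t$ is large enough.

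The complex $X(G)$ has $5\bk_4$ vertices. By~\eqref{eq:euler}, its Euler characteristic is
\[
\chi=n-\frac52n+10\bk_2-10\bk_3+5\bk_4=-\frac n4+\frac5{12}\bar\gamma+\frac52\bk_4 .
\]
By Poincar\'e duality the first Betti number is at least $-\chi/2$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
For a connected colourful graph $H$, let $H^+$ be obtained by adding an edge of a new colour parallel to each edge of colour $1$. Then $|X(H^+)|$ is the suspension of $|X(H)|$. Indeed, $X(H^+)$ has a single vertex of each of these two colours, and subdividing the edges between them turns it into the join of $X(H)$ with two points.

$(i)\Rightarrow(ii)$. By iterating $H\mapsto H^+$, we see that for every $d'\geq d$ the number of isomorphism classes of coloured $d$-spheres with $n$ simplices is at most $nM_{d'}(n)/n!$.

$(ii)\Rightarrow(iii)$. Let $|X(G)|$ be a $d$-manifold, and let $H$ be a residue with $d$ colours. The open cone over $|X(H)|$ is the open star of a vertex of $X(G)$, so it is a manifold. Hence $|X(H^+)|$ is a closed $d$-manifold. It is simply connected, being the suspension of a connected complex. It has the integral homology of $S^d$, as one sees from the local homology at a pole. By the topological Poincar\'e theorem, it is a sphere. So for every $\epsilon>0$, there are $\preceq m^{\epsilon m}$ isomorphism classes of such residues of order $m$.

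Prescribe the numbers $\kappa_I$, choose two colours $a,b$, and let $J$ consist of the other colours. We apply Lemma~\ref{lem:glue}, with weight equal to order, first to $G_{\hat a}$ and then to $G_{\hat b}\supset G_J$. The number of graphs is then $\preceq n!\,n^{2\epsilon n+\kappa_J-\kappa_{\hat a}-\kappa_{\hat b}}$. By Lemma~\ref{lem:flag}, the average of $\kappa_J-\kappa_{\hat a}-\kappa_{\hat b}$ over $a,b$ is
\[
\bk_{d-1}-2\bk_d=\frac n2\Big(\frac1d\Pr\big(s\in\{1,d-1\}\big)-\Pr\big(s\in\{0,d\}\big)\Big)\leq\frac n{2d}.
\]
Thus $\alpha_d\leq\frac1{2d}$, and equality holds by~\eqref{eq:CP}.

The implication $(iii)\Rightarrow(i)$ is immediate.
\end{proof}

\end{document}
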